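\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf The discrete Yamabe problem and the combinatorial Yamabe flow for polyhedral manifolds of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study vertex scaling of piecewise linear metrics in dimension $n\geq3$, with the scalar curvature given by Regge's functional. For every closed Riemannian manifold not conformal to the round sphere, we solve the discrete Yamabe problem on all sufficiently fine, uniformly thick Delaunay triangulations. The solutions approach smooth Yamabe minimizers as the mesh size tends to zero. We prove a rigidity theorem for nonpositive curvature on these triangulations, and we show that the combinatorial Yamabe flow approximates the smooth one. In dimensions three, four and five, for any smooth initial metric on such a manifold and all fine enough meshes, the combinatorial flow exists for all time without surgery and converges to constant scalar curvature. We also solve the problem on arbitrary triangulated $3$-manifolds when the normalized total curvature is bounded away from zero on the conformal class.
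\end{abstract}

\section{Introduction}\label{s1}

Vertex scaling was proposed by Ro\v cek-Williams \cite{RW} and Luo \cite{L} as a conformal change of piecewise linear metrics on manifolds. On surfaces it now has a rich theory. Bobenko-Pinkall-Springborn \cite{BPS} established global rigidity. Gu-Luo-Sun-Wu \cite{GLSW} obtained a discrete uniformization theorem and the convergence of Luo's combinatorial Yamabe flow with surgery. Xu \cite{X} extended these results to curvatures that scale like the Gaussian curvature, and Kou\v rimsk\'a \cite{K} treated the curvature normalized by area. Noncompact surfaces are uniformized in \cite{LLRZ}. Convergence to the smooth theory is studied in \cite{GLW,WZ,LL}, among other papers.

Much less is known in higher dimensions, where the counterpart of uniformization is the Yamabe problem. In dimension three, Glickenstein \cite{G2} computed the conformal variations of Regge's functional and deduced local rigidity results. Champion-Glickenstein-Young \cite{CGY} formulated the discrete Yamabe problem and studied it on the double tetrahedron. There is also a theory of sphere packing metrics \cite{CR,G1,GX,X2,GJS}, but these form a special family attached to a triangulation, not to a given Riemannian metric. We know of no earlier existence or convergence theorem for the discrete Yamabe problem on triangulations of a general Riemannian manifold of dimension $n\geq3$. Two basic tools of the surface theory are missing. The energy is not convex in general, and a face that carries curvature cannot be removed by an isometric flip.

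In this paper, we obtain higher-dimensional counterparts of the three kinds of results in \cite{X}: rigidity, existence of constant curvature metrics, and convergence of the Yamabe flow.

Suppose $M$ is a closed connected manifold of dimension $n\geq3$ and $\cT$ is a simplicial triangulation of $M$, with vertex set $V$ and edge set $E$. The letters $T$, $F$, $b$ denote simplices of dimensions $n$, $n-1$, $n-2$. We call $F$ a facet and $b$ a bone. A \emph{piecewise linear metric} (PL metric) is a map $l:E\to(0,\infty)$ which makes every $T$ a nondegenerate Euclidean simplex. Its vertex scaling by $u\in\R^V$ is
\[
(u*l)_{ij}=e^{(u_i+u_j)/2}\,l_{ij},
\]
and $u$ is \emph{admissible} if $u*l$ is a PL metric on $\cT$. Let $|\sigma|$ be the volume of a simplex $\sigma$, let $\theta_{b,T}$ be the dihedral angle of $T$ at $b$, and let $K_b=2\pi-\sum_{T\supset b}\theta_{b,T}$. Regge's total scalar curvature \cite{Re}, the volume and the Yamabe quotient are
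\[
\cS=2\sum_bK_b|b|,\qquad \cV=\sum_T|T|,\qquad \cQ=\cS/\cV^{(n-2)/n}.
\]
We regard them as functions of $u$.

\begin{definition}
The total curvature and the volume at a vertex $i$ are
\[
K_i=\frac1{n-2}\frac{\partial\cS}{\partial u_i},\qquad m_i=\frac1n\frac{\partial\cV}{\partial u_i}.
\]
If $m_i>0$, the \emph{scalar curvature} at $i$ is $R_i=K_i/m_i$. A PL metric has \emph{constant scalar curvature} $\lambda$ if $K_i=\lambda m_i$ for all $i$.
\end{definition}

For $n=3$ these are the notions of \cite{G2,CGY}, up to constant factors. Homogeneity gives $\sum K_i=\cS$ and $\sum m_i=\cV$. The metrics of constant scalar curvature are the critical points of $\cQ$.

Let $|F^*|$ be the signed distance between the circumcenters of the two $n$-simplices containing $F$, as defined in (\ref{dual}). The Delaunay condition is $|F^*|\geq0$.

\begin{definition}\label{regular}
Suppose $g$ is a smooth Riemannian metric on $M$ and $0<\vartheta<1$. The pair $(\cT,l)$ is a \emph{$\vartheta$-regular mesh of size $h$} on $(M,g)$ if the following hold.
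\begin{description}
\item[(a)] $l_{ij}\leq h$ for all edges, and $|T|\geq\vartheta h^n$ for all $T$.
\item[(b)] The triangulating homeomorphism $\Phi:|\cT|\to M$ is smooth on each Euclidean simplex, with $|d\Phi|,|\nabla d\Phi|\leq1/\vartheta$. Moreover $|l_{ij}-d_g(i,j)|\leq h^3/\vartheta$.
\item[(c)] $|F^*|\geq-h^2/\vartheta$ for all facets.
\end{description}
\end{definition}

For suitable $\vartheta$, every closed Riemannian manifold has such meshes of arbitrarily small size. One can take the Delaunay triangulations of Boissonnat-Dyer-Ghosh \cite{BDG}, with geodesic edge lengths and Riemannian barycentric coordinates \cite{DVW,DGW}.

Set $\omega(u)=\max_{ij\in E}|u_i-u_j|$. Our first result is a rigidity theorem. It requires no bound on $u$ itself.

\begin{theorem}\label{rigidity}
Given $(M,g)$ and $\vartheta$, there are $\varepsilon,h_0>0$ with the following property. Suppose $(\cT,l)$ is a $\vartheta$-regular mesh of size $h<h_0$ and $\overline R\leq0$ is a function on $V$.
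\begin{description}
\item[(1)] If $\overline R\equiv0$, then up to an additive constant at most one $u$ with $\omega(u)\leq\varepsilon$ has scalar curvature $\overline R$.
\item[(2)] If $\overline R\not\equiv0$, then at most one $u$ with $\omega(u)\leq\varepsilon$ has scalar curvature $\overline R$.
\end{description}
\end{theorem}

The central question concerns existence.

\medskip
\noindent\textbf{Discrete Yamabe Problem:} \emph{Given a PL metric $l$ on $(M,\cT)$, find an admissible $u$ such that $u*l$ has constant scalar curvature.}
\medskip

For $f\in C^\infty(M)$, let $Q(f)$ be the smooth Yamabe quotient of $e^{2f}g$, and let $Y=\inf Q$. We call $f$ a \emph{Yamabe minimizer} if $Q(f)=Y$. Our main result is the following.

\begin{theorem}\label{existence}
Suppose $(M,g)$ is a closed connected Riemannian manifold of dimension $n\geq3$, not conformally diffeomorphic to the round sphere. For every $\vartheta$ there is $h_0>0$ such that every $\vartheta$-regular mesh of size $h<h_0$ has an admissible $u^*$ for which $u^**l$ has unit volume, positive $m_i$, and constant scalar curvature $\lambda$.

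These solutions can be chosen so that, as $h\to0$, we have $\lambda\to Y$, and the uniform distance on $V$ from $u^*$ to the set of unit volume Yamabe minimizers tends to zero.
\end{theorem}

The triangulation is not changed and no simplex degenerates. The smooth minimizers need not be unique or nondegenerate.

In dimension three we also have an existence theorem with no fineness, thickness or Delaunay assumption.

\begin{theorem}\label{coarse}
Suppose $l$ is a PL metric on a closed connected triangulated $3$-manifold and the infimum of $|\cQ|$ over all admissible $u$ is positive. Then this infimum is attained at an admissible $u$, and $u*l$ has constant scalar curvature.
\end{theorem}

We prove Theorem \ref{existence} by means of a curvature flow.

\begin{definition}
The \emph{combinatorial Yamabe flow} is
\begin{equation}\label{flow}
\frac{du_i}{dt}=\frac12(R_{av}-R_i),\qquad R_{av}=\cS/\cV .
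\end{equation}
It is defined on the open set of admissible $u$ with all $m_i>0$.
\end{definition}

Along this flow
\begin{equation}\label{dissipation}
\frac{d\cV}{dt}=0,\qquad \frac{d\cS}{dt}=-2(n-2)\sum_im_i\dot u_i^2 .
\end{equation}

\begin{theorem}\label{flowthm}
Fix $(M,g)$, $\vartheta$ and $f\in C^\infty(M)$. Let $e^{2\bar u(t)}g$ be the normalized smooth Yamabe flow with $\bar u(0)=f$. On a $\vartheta$-regular mesh of size $h$, let $u(t)$ solve (\ref{flow}) with $u(0)=f|_V$.
\begin{description}
\item[(1)] For every $t_1<\infty$, the solution exists on $[0,t_1]$ when $h$ is small, and $\max_{V\times[0,t_1]}|u-\bar u|\to0$ as $h\to0$.
\item[(2)] Suppose $(M,g)$ is not conformally diffeomorphic to the round sphere. Suppose also that $n\leq5$, or that $g$ is locally conformally flat, or that $\bar u(t)$ converges smoothly to a Yamabe minimizer. (The last condition always holds if $Y\leq0$.) Then for all small $h$ the solution exists on $[0,\infty)$ and converges to an admissible $u^*$ with positive $m_i$ and constant scalar curvature.
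\item[(3)] In the situation of (2), every sequence of meshes with $h\to0$ has a subsequence along which $u^*$ converges uniformly to some $\bar u^*\in C^\infty(M)$. The scalar curvature of $e^{2\bar u^*}g$ is constant and is the limit of the discrete constants, and $Q(\bar u^*)\leq Q(f)$.
\end{description}
\end{theorem}

The starting point is a formula for the second conformal variation of $\cS$ in every dimension (Theorem \ref{hessian}), which is Glickenstein's formula \cite{G2} when $n=3$. Its leading term is a sum of Dirichlet energies on the bones, weighted by the areas of the dual Voronoi faces. So the Delaunay condition makes the equation elliptic. The edge weights need not be nonnegative in high dimensions, and we do not use a discrete maximum principle. Instead we prove a H\"older estimate independent of the mesh, by the compactness method of Avellaneda-Lin \cite{AL}. This estimate keeps the simplices from degenerating. We use the solution of the smooth Yamabe problem and do not reprove it. The conformal class of the round sphere remains open in general; see Remark \ref{sphere}.

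Section \ref{s2} contains the variation formulas and the proof of Theorem \ref{coarse}. Section \ref{s3} treats regular meshes and contains the proofs of Theorems \ref{rigidity}, \ref{existence} and \ref{flowthm}.

\section{Scalar curvature on triangulated manifolds}\label{s2}

\subsection{Conformal variations of Regge's functional}

For a simplex $\sigma$, let $c_\sigma$ be its circumcenter and $z_\sigma$ its barycenter. A function on $V$ is extended affinely to the affine hull of each simplex, and $\nabla_\sigma$ is the gradient along $\sigma$. For $b\subset F\subset T$, let $\nu$ be the outer unit normal of $F$ in $T$, and let $\eta$ be the outer unit normal of $b$ in $F$. Define signed distances by $c_F-c_T=s_{F,T}\,\nu$ and $c_b-c_F=s_{b,F}\,\eta$, and set
\begin{equation}\label{dual}
|F^*|=\sum_{T\supset F}s_{F,T},\qquad |b^*|=\frac12\sum_{F\supset b}|F^*|\,s_{b,F}.
\end{equation}
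These quantities may be negative. For affine $u,v$, the divergence theorem on $F$ gives
\begin{equation}\label{div}
\begin{gathered}
\sum_{b\subset F}|b|\eta=0,\qquad \sum_{b\subset F}s_{b,F}|b|=(n-1)|F|,\\
\sum_{b\subset F}|b|\,v(z_b)\,\partial_\eta u=|F|\,\nabla_Fu\cdot\nabla_Fv .
\end{gathered}
\end{equation}
We write $\delta_v$ for the derivative under vertex scaling in the direction $v\in\R^V$.

\begin{lemma}\label{first}
In the following sums, $F$ runs over the two facets of $T$ containing $b$.
\begin{description}
\item[(1)] If the constant metric tensor of $T$ varies with derivative $\gamma$, then $\dot\theta_{b,T}=-\frac12\sum_F\gamma(\nu,\eta)$. In particular, the Schl\"afli formula $\sum_{b\subset T}|b|\dot\theta_{b,T}=0$ holds.
\item[(2)] For every simplex $\sigma$, we have $\delta_v|\sigma|=|\sigma|\big(\sum_{i\in\sigma}v_i-v(c_\sigma)\big)$. Moreover
\[
\delta_v\theta_{b,T}=-\sum_Fs_{F,T}\,\partial_\eta v=-\sum_Fs_{b,F}\,\partial_\nu v .
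\]
\end{description}
\end{lemma}

\begin{proof}
Move $T\subset\R^n$ by an affine vector field with linear part $A$. In the plane normal to $b$, the facet $F$ is the ray spanned by $-\eta$. It turns outwards with angular speed $-\langle\nu,A\eta\rangle$, so
\begin{equation}\label{angle}
\dot\theta_{b,T}=-\sum_F\langle\nu,A\eta\rangle .
\end{equation}
Taking $A=\gamma/2$ and using (\ref{div}) proves (1).

For (2), put $c_T$ at the origin and give the vertex $p_i$ the velocity $v_ip_i$. Since the $|p_i|$ are equal, the derivative of $|p_i-p_j|^2$ is $(v_i+v_j)|p_i-p_j|^2$. So this motion realizes $\delta_v$. In barycentric coordinates $\beta_i$, its velocity field is $X=\sum\beta_iv_ip_i$, which has divergence $\sum v_i(1-\beta_i(c_T))$. This proves the volume formula, in every dimension.

On $F$ we have $\langle\nu,X\rangle=s_{F,T}v$, so (\ref{angle}) gives the first angle formula. The number $s_{F,T}\partial_\eta v-s_{b,F}\partial_\nu v$ is the determinant, in the frame $(\nu,\eta)$, of $c_b-c_T$ and the part of $\nabla_Tv$ normal to $b$. The two frames at $b$ have opposite orientations, so the two determinants cancel. This gives the second angle formula.
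\end{proof}

If $F$ is opposite to the vertex $j$ of $T$, then $n|T|\beta_j(c_T)=s_{F,T}|F|$. Hence Lemma \ref{first} yields
\begin{equation}\label{Km}
K_i=\frac2{n-2}\sum_{b\ni i}K_b\frac{\partial|b|}{\partial u_i},\qquad m_i=\frac1{n^2}\sum_{F\ni i}|F||F^*| .
\end{equation}
Both depend only on the star of $i$. Define a symmetric form $D$ and a matrix $L$ by
\[
D(u,v)=\sum_i(Lu)_iv_i=\frac2{(n-1)(n-2)}\sum_b|b||b^*|\,\nabla_bu\cdot\nabla_bv .
\]
Let $[\partial_\nu u]_F$ be the sum of the outer normal derivatives of $u$ on the two sides of $F$.

\begin{theorem}\label{hessian}
Along any smooth path $u(t)$ of admissible factors, with $v=\dot u$,
\begin{equation}\label{second}
\frac{d^2\cS}{dt^2}=4\sum_b|b||b^*|\,|\nabla_bv|^2+2\sum_bK_b\frac{d^2|b|}{dt^2},
\end{equation}
where all quantities refer to $u(t)*l$. Furthermore, each facet $F$ has a point $y_F$ in its affine hull, depending smoothly on the shape of $F$ alone, such that
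\begin{equation}\label{jump}
D(u,v)=\sum_F|F|\,[\partial_\nu u]_F\,v(y_F)\qquad\text{for all }u,v\in\R^V.
\end{equation}
\end{theorem}

\begin{proof}
Set $B_T(u,v)=-\sum_{b\subset T}\delta_u\theta_{b,T}\,\delta_v|b|$. By Lemma \ref{first},
\[
\delta_v|b|=|b|\big((n-1)v(z_b)-v(c_F)-s_{b,F}\,\partial_\eta v\big)
\]
for $b\subset F$. The three identities (\ref{div}) therefore give
\begin{align*}
\sum_{b\subset F}\partial_\eta u\;\delta_v|b|
&=(n-1)|F|\,\nabla_Fu\cdot\nabla_Fv-\sum_{b\subset F}s_{b,F}|b|\,\partial_\eta u\,\partial_\eta v\\
&=\sum_{b\subset F}s_{b,F}|b|\,\nabla_bu\cdot\nabla_bv .
\end{align*}
Multiply by $s_{F,T}$, sum over $F\subset T$ and use the first angle formula. We obtain
\begin{equation}\label{BT}
B_T(u,v)=\sum_{b\subset F\subset T}s_{F,T}s_{b,F}|b|\,\nabla_bu\cdot\nabla_bv,\qquad \sum_TB_T=(n-1)(n-2)D .
\end{equation}
The Schl\"afli formula gives $d\cS=2\sum K_b\,d|b|$. Differentiating once more proves (\ref{second}).

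The second angle formula gives $B_T(u,v)=\sum_{F\subset T}\partial_\nu u\sum_{b\subset F}s_{b,F}\,\delta_v|b|$. The inner sum is a linear function of $v|_F$ and equals $(n-1)(n-2)|F|$ when $v\equiv1$. So it has the form $(n-1)(n-2)|F|\,v(y_F)$. Summing over $T$ proves (\ref{jump}).
\end{proof}

\subsection{Constant scalar curvature on triangulated $3$-manifolds}

We use the light cone model of vertex scaling, which is familiar on surfaces \cite{BPS}.

\medskip
\noindent\textbf{Proof of Theorem \ref{coarse}:}
Set $x_i=e^{-u_i}$. Let a tetrahedron $T$ of the metric $l$ have vertices $p_i$, circumcenter $0$ and circumradius $\varrho$. The vectors $P_i=(p_i,\varrho)$ are null in Minkowski space $\R^{3,1}$, and the points $P_i/x_i$ have mutual distances $(u*l)_{ij}$. They lie in the hyperplane $\xi=1$, where $\xi(p,s)=\nabla_Tx\cdot p+x(c_T)s/\varrho$. This hyperplane is spacelike exactly when
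\[
q_T(x):=x(c_T)^2-\varrho^2|\nabla_Tx|^2>0 .
\]
Hence the admissible factors form the open convex cone
\[
\Omega=\{x\in\R^V:\ x(c_T)>\varrho\,|\nabla_Tx|\text{ for every }T\}.
\]
Computing the volume of the cone over the new tetrahedron with apex $0$ gives
\begin{equation}\label{vol}
|T|(u)=|T|\sqrt{q_T(x)}\Big/\prod_{i\in T}x_i .
\end{equation}
Take a minimizing sequence for $|\cQ|$, normalized by $\sum x_i=1$. We may assume that it converges to some $x\in\overline\Omega$.

We first show that $I=\{i:x_i=0\}$ is empty. If $i\in I$ and $T\ni i$, then $\xi$ is causal or zero and vanishes at $P_i$, so it is a multiple of $\langle\cdot,P_i\rangle$. Thus $x_j=s\,l_{ij}^2$ for all neighbors $j$ of $i$. The same $s\geq0$ serves for all of them, because the link of $i$ is connected. If $s=0$, this argument propagates and gives $x=0$. So no two vertices of $I$ are adjacent.

Along the sequence, the edges not meeting $I$ have bounded length. By the triangle inequality, the edges at $i\in I$ have lengths $\ell_i+O(1)$, where $\ell_i\to\infty$. The solid angle at $i$ of each tetrahedron therefore tends to zero, so its three dihedral angles at these edges have sum tending to $\pi$. The link is a $2$-sphere, and Euler's formula gives $\sum_{b\ni i}K_b\to4\pi$. If $I\neq\emptyset$, it follows that
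\[
\cS=(8\pi+o(1))\sum_{i\in I}\ell_i,\qquad \cV\leq C\sum_{i\in I}\ell_i .
\]
Then $\cQ\to\infty$, a contradiction. So all $x_i$ are positive.

Since $d\cS=2\sum K_b\,d|b|$ and the $K_b$ are bounded, $\cS$ is Lipschitz on $\Omega$ near $x$ and extends to $x$. Suppose $x\notin\Omega$, so that $q_T(x)=0$ for some $T$. For $t>0$, the point $x^t=x+t(1,\dots,1)$ lies in $\Omega$. For this $T$ we have $q_T(x^t)\geq2t\,x(c_T)$, with $x(c_T)>0$. By (\ref{vol}), for small $t$,
\[
\cV(x^t)\geq\cV(x)+c\sqrt t,\qquad |\cS(x^t)|\leq|\cS(x)|+Ct .
\]
If $\cV(x)>0$, this gives $|\cQ(x^t)|<|\cQ(x)|=\inf|\cQ|$. If $\cV(x)=0$, then $\cS(x)=0$ because $\cQ$ is bounded along the sequence, and so $|\cQ(x^t)|\leq Ct^{5/6}\to0$. Both conclusions are impossible. Hence $x\in\Omega$, and $x$ is a critical point of $\cQ$. \qed

\begin{remark}
The hypothesis holds, for example, for every PL metric on the boundary of the $4$-simplex. For four points on a line, the sum of the six distances is at most four times the diameter. Averaging over projections and using the formula for the mean width gives $\sum_b|b|\theta_{b,T}\leq\frac\pi2\sum_b|b|$ for every tetrahedron. Each edge lies in three tetrahedra, so $\cS\geq\pi\sum_b|b|\geq c\,\cV^{1/3}$.
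\end{remark}

\section{Scalar curvature and Yamabe flow on regular meshes}\label{s3}

Throughout this section $(\cT,l)$ is a $\vartheta$-regular mesh of sufficiently small size $h$. Quantities written without the argument $u$ refer to $l$, unless stated otherwise. Positive constants $c,C$ depend on $(M,g,\vartheta)$ and on the other fixed data, but never on the mesh. For $v\in\R^V$, set
\[
|\nabla v|_i=\frac1h\max_{j\sim i}|v_j-v_i|,\qquad \|v\|^2=h^n\sum_iv_i^2,\qquad\|\nabla v\|^2=h^n\sum_i|\nabla v|_i^2 .
\]

\subsection{Geometry of regular meshes}

By (a), the simplices rescaled by $1/h$ range over a compact set of nondegenerate shapes. By (b), in normal coordinates $\Phi|_T$ is $O(h)$-close in $C^1$ to the affine map with the same vertices. So $d\Phi$ is $O(h)$-close to an isometry, and vertex degrees are bounded. The norms above are comparable to the $L^2(M)$ norms of the piecewise affine extension of $v$ and of its gradient.

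Fix $N\geq1$ and normal coordinates at $p\in M$. Replace the simplices meeting $B(p,2Nh)$ by the straight simplices with the same vertices. The replacement is a Lipschitz map with derivative $I+O(h)$, so it is injective on the ball. We obtain a flat triangulation covering $B(0,Nh)$, which we call the \emph{straightened mesh}.

Part (1) of the next lemma is essentially due to Cheeger-M\"uller-Schrader \cite{CMS}. We give a proof under our hypotheses, using the linearization of Regge calculus as in \cite{Ch}.

\begin{lemma}\label{consistency}
\begin{description}
\item[(1)] $|K_b|\leq Ch^2$ and $|K_i|\leq Ch^n$. As $h\to0$, we have $\sum K_i\phi(i)\to\int_MR_g\phi$ for every continuous $\phi$.
\item[(2)] Suppose $|\nabla\phi|+|\nabla^2\phi|\leq A$ on $M$, and let $U$ be the union of the simplices meeting the support of $\phi$. Then $|(L\phi)_i|\leq CAh^n$ and
\[
\Big|D(\phi,v)-\int_M\langle\nabla\phi,\nabla v\rangle\Big|\leq CAh\int_U|\nabla v| .
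\]
\item[(3)] $\big|\sum m_iv_i-\int_Mv\big|\leq Ch\int_M(|v|+|\nabla v|)$.
\end{description}
\end{lemma}

\begin{proof}
(1) In normal coordinates at $p$, write $g=I+\gamma$. Then $\gamma=O(|x|^2)$ and $\partial\gamma=O(|x|)$. On a simplex $T$ of the straightened mesh, the lengths $l$ define a constant metric $I+\gamma_T$. By (b), $\gamma_T=\gamma+O(Nh^2)$ on $T$. The straight dihedral angles around a bone add up to $2\pi$, so Lemma \ref{first}(1) gives
\[
2K_b=\sum_{b\subset F\subset T}\gamma_T(\nu,\eta)+O(N^4h^4).
\]
Taking $p\in b$ and $N$ fixed proves $|K_b|\leq Ch^2$. Then (\ref{Km}) gives $|K_i|\leq Ch^n$.

Let $\psi$ be a standard radial mollifier of radius $Nh$. Two integrations by parts give
\[
\int_T\langle\gamma_T,\nabla^2\psi-(\Delta\psi)I\rangle=\sum_{b\subset F\subset T}\gamma_T(\nu,\eta)\int_b\psi-\sum_{F\subset T}\int_F(\tr_F\gamma_T)\,\partial_\nu\psi .
\]
The last terms cancel in the sum over $T$, because $\gamma_T|_F$ is determined by the edge lengths of $F$. The oscillation of $\psi$ on a bone is $O(N^{-1}(Nh)^{-n})$, and $\int|\nabla^2\psi|=O((Nh)^{-2})$. Using (\ref{Km}), for fixed $N$ and $h\to0$ we get
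\begin{align*}
\sum_iK_i\psi(i)&=2\sum_bK_b\int_b\psi+O(1/N)+o(1)\\
&=\int(\operatorname{div}\operatorname{div}\gamma-\Delta\tr\gamma)\,\psi+O(1/N)+o(1)\\
&=R_g(p)+O(1/N)+o(1),
\end{align*}
uniformly in $p$. Here $\psi(i)$ depends only on $d_g(p,i)$. Multiply by $\phi(p)$ and integrate over $p$. Letting $h\to0$ and then $N\to\infty$ proves (1).

(2) On each simplex, the gradient of the interpolant of $\phi$ differs from $\nabla\phi$ by $O(Ah)$. Hence $[\partial_\nu\phi]_F=O(Ah)$, and (\ref{jump}) bounds $L\phi$. If $y_F$ is replaced by $z_F$ in (\ref{jump}), the sum becomes $\sum_T|T|\,\nabla_T\phi\cdot\nabla_Tv$ by the divergence theorem. Since $|y_F-z_F|\leq Ch$, the second estimate follows.

(3) By Lemma \ref{first}(2), $\sum m_iv_i=\frac1n\sum_T|T|\big((n+1)v(z_T)-v(c_T)\big)$, and $|c_T-z_T|\leq Ch$.
\end{proof}

The Delaunay condition is used only in the following lemma.

\begin{lemma}\label{coercive}
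We have $ch^n\leq m_i\leq Ch^n$. Suppose $\zeta:V\to(0,\infty)$ satisfies $\zeta_i\leq2\zeta_j$ whenever $i\sim j$, and let $\zeta_b$ be its value at any vertex of $b$. Then
\begin{equation}\label{weighted}
\sum_b\zeta_b|b||b^*|\,|\nabla_bv|^2\geq c\,h^n\sum_i\zeta_i|\nabla v|_i^2 .
\end{equation}
In particular $D(v,v)\geq c\|\nabla v\|^2$.
\end{lemma}

\begin{proof}
We claim that there are $c,N>0$ such that, as $h\to0$:
\begin{itemize}
\item[(i)] $m_i\geq ch^n$, and $|b^*|\geq-o(1)h^2$ uniformly in $b$;
\item[(ii)] the endpoints of any edge are joined by a path of at most $N$ edges, each lying in a bone with $|b^*|\geq ch^2$.
\end{itemize}
Suppose the claim fails along a sequence of meshes. Straighten them at the offending places and rescale by $1/h$. A subsequence converges to a triangulation of $\R^n$ with all $|F^*|\geq0$. By Delaunay's lemma, it refines the Delaunay subdivision of its vertex set.

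In the limit, $|F^*|$ and $|b^*|$ are the length and the area of the intersection of the Voronoi cells of the vertices of $F$ and of $b$, respectively. So $|b^*|\geq0$. Each Voronoi cell is a bounded polytope and has an edge, so $m_i>0$ by (\ref{Km}). If the cells of $i$ and $j$ share an $(n-1)$-dimensional face, then this face has a $2$-dimensional face. The Delaunay cell dual to the latter contains a bone $b\supset ij$, and $|b^*|>0$. Such pairs $ij$ connect the vertex set. These properties contradict the choice of the sequence, which proves the claim.

By (ii) and the bound on the degrees, the positive terms on the left of (\ref{weighted}) add up to at least $c\,h^n\sum\zeta_i|\nabla v|_i^2$. By (i), the negative terms are $o(1)$ times this quantity.
\end{proof}

There is $\varepsilon_0>0$ such that every $u$ with $\omega(u)\leq\varepsilon_0$ is admissible and its simplices still have shapes in a fixed compact set. Put
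\[
w=e^{(n-2)u/2},\qquad \kappa=\frac{4(n-1)}{n-2}.
\]

\begin{lemma}\label{expansion}
If $\omega(u)\leq\varepsilon_0$, then
\begin{align}
m_i(u)&=e^{nu_i}\big(m_i+O(h^{n+1}|\nabla u|_i)\big),\label{E1}\\
K_i(u)&=e^{(n-2)u_i}\big(2(n-1)(Lu)_i+O(h^n)(1+|\nabla u|_i^2)\big).\label{E2}
\end{align}
If also $|u|\leq\Lambda$, then for every $\phi\in\R^V$,
\begin{equation}\label{E3}
\begin{split}
\Big|\sum_i\frac{K_i(u)}{w_i}\phi_i&-\kappa D(w,\phi)-\sum_iK_iw_i\phi_i\Big|\\
&\leq C_\Lambda(\omega(u)+h^2)\big(\|\nabla u\|\|\nabla\phi\|+\|\nabla u\|^2\max|\phi|\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume $u_i=0$ in (\ref{E1}) and (\ref{E2}). They are then Taylor expansions on the star of $i$. In (\ref{E2}) we have used (\ref{second}) and Lemma \ref{consistency}(1).

For (\ref{E3}), write
\[
\cS(u)=\sum_T\mathcal E_T+2\sum_bK_b\,|b|(u),\qquad \mathcal E_T=2\sum_{b\subset T}\big(\theta_{b,T}-\theta_{b,T}(u)\big)|b|(u).
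\]
By the Schl\"afli formula, $\mathcal E_T$ and $d\mathcal E_T$ vanish at $u=0$, and the Hessian there is $2B_T$. Consider
\[
r_T=\mathcal E_T-\frac4{(n-2)^2}B_T(w,w),\qquad r_b=|b|(u)-\frac1{n-2}\sum_{i\in b}\frac{\partial|b|}{\partial u_i}(0)\,w_i^2 .
\]
Both are homogeneous of degree two in $w$. So $r_T$ vanishes together with its first and second derivatives at every positive constant $w$, and $r_b$ vanishes there together with its first derivatives. The same then holds for their derivatives in the direction $(1,\dots,1)$. Split $\phi$ on each simplex into a constant and a remainder of size $\osc\phi$. Taylor's theorem gives
\begin{align*}
|dr_T(\phi)|&\leq C_\Lambda h^{n-2}\big((\osc_Tw)^2\osc_T\phi+(\osc_Tw)^3\max|\phi|\big),\\
|dr_b(\phi)|&\leq C_\Lambda h^{n-2}\big(\osc_bw\,\osc_b\phi+(\osc_bw)^2\max|\phi|\big).
\end{align*}
By (\ref{BT}) and (\ref{Km}),
\[
\cS=\kappa D(w,w)+\sum_iK_iw_i^2+\sum_Tr_T+2\sum_bK_br_b .
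\]
The derivative of $\cS$ with respect to $w$ in the direction $\phi$ is $2\sum K_i(u)\phi_i/w_i$. Since $|K_b|\leq Ch^2$, this proves (\ref{E3}).
\end{proof}

We decrease $\varepsilon_0$ so that $m_i(u)\geq ch^ne^{nu_i}$ whenever $\omega(u)\leq\varepsilon_0$.

\subsection{Rigidity of scalar curvature on regular meshes}

\noindent\textbf{Proof of Theorem \ref{rigidity}:}
We use the variables $\rho_i=e^{(n-2)u_i}$, in which the smooth total curvature is known to be convex. The set $\{\omega(u)\leq\varepsilon\}$ is convex in $\rho$. Let $\rho(t)$, $0\leq t\leq1$, be a segment in this set, and put $v=\dot u$.

On each simplex, $u*l$ is a constant multiple of $l$ up to a relative error $O(\varepsilon)$. Hence $|K_b(u)|\leq C(\varepsilon+h^2)$. For $i\in b$, the term $|b||b^*||\nabla_bv|^2$ of $u*l$ equals $\rho_i$ times the same term of $l$, up to an error $O(\varepsilon\rho_ih^n|\nabla v|_i^2)$. The volume $|b|$ is homogeneous of degree one in $\rho$, so its Hessian annihilates $\rho$. Therefore $d^2|b|/dt^2=O(\rho_ih^n|\nabla v|_i^2)$. For small $\varepsilon$ and $h$, (\ref{second}) and (\ref{weighted}) now give
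\begin{equation}\label{convex}
\frac{d^2\cS}{dt^2}\geq c\,h^n\sum_i\rho_i|\nabla v|_i^2 .
\end{equation}

Suppose both endpoints have scalar curvature $\overline R$. By (\ref{Km}), $|K_i(u)|\leq C(\varepsilon+h^2)h^{n-2}\rho_i$. So $|\overline R_i|h^2e^{2u_i}\leq C(\varepsilon+h^2)$ at the endpoints, and hence on the whole segment. Thus
\begin{equation}\label{small}
|\overline R_i|\,m_i(u)\,h^2\leq C(\varepsilon+h^2)h^n\rho_i .
\end{equation}
The function
\[
\psi(t)=\sum_i\big(K_i(u)-\overline R_im_i(u)\big)\frac{\dot\rho_i}{\rho_i}=\frac{d\cS}{dt}+\sum_i|\overline R_i|\,\dot\rho_i\,\frac{m_i(u)}{\rho_i}
\]
vanishes at $t=0$ and $t=1$. By homogeneity, the logarithmic derivative of $m_i(u)/\rho_i$ is $2v_i+O(h|\nabla v|_i)$. Also $\dot\rho_i=(n-2)\rho_iv_i$ is independent of $t$. Using (\ref{convex}) and (\ref{small}), we get
\begin{align*}
\psi'&\geq\frac{d^2\cS}{dt^2}+(n-2)\sum_i|\overline R_i|\,m_i(u)\big(v_i^2-Ch^2|\nabla v|_i^2\big)\\
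&\geq\frac c2h^n\sum_i\rho_i|\nabla v|_i^2+(n-2)\sum_i|\overline R_i|\,m_i(u)\,v_i^2 .
\end{align*}
It follows that $v$ is constant on $V$, and that $v=0$ unless $\overline R\equiv0$. \qed

\begin{corollary}
If some $u$ with $\omega(u)\leq\varepsilon$ has constant scalar curvature $\lambda\leq0$, then up to an additive constant it is the only factor of constant scalar curvature in this set.
\end{corollary}

\begin{proof}
Let $u'$ be another one, with constant $\lambda'$. Since $\cS$ is convex and homogeneous of degree one in $\rho$,
\[
\lambda\cV(u)=\cS(u)\geq\lambda'\sum_im_i(u')\rho_i/\rho'_i .
\]
The same holds with $u$ and $u'$ exchanged. So $\lambda$ and $\lambda'$ are both zero or both negative. Rescale to make them equal and apply Theorem \ref{rigidity}.
\end{proof}

\subsection{A H\"older estimate independent of the mesh}

For a vertex $p$ and a time $t$, let $P_r=\{i:d_g(i,p)<r\}\times(t-r^2,t]$ be the cylinder of radius $r$ centered at $(p,t)$.

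\begin{lemma}\label{holder}
Given $\Lambda$ and $C_0$, there is $\varepsilon_1>0$ with the following property. Suppose $u:V\times(-\infty,t_0]\to[-\Lambda,\Lambda]$ is Lipschitz in time and satisfies, for almost all times,
\begin{equation}\label{ineq}
\big|m_i\dot u_i+(n-1)e^{-2u_i}(Lu)_i\big|\leq C_0h^n(1+|\nabla u|_i^2).
\end{equation}
Suppose that, for some fixed $r_1>0$, we have $\osc u\leq\varepsilon_1$ on every cylinder of radius $r_1$. Then for small $h$,
\begin{equation}\label{hold}
|u_i(t)-u_j(s)|\leq C\big(d_g(i,j)+|t-s|^{1/2}+h\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a center, and let $\Theta(r)$ be the root mean square deviation of $u$ from its mean on $P_r$. We claim that there are $\tau\in(0,\frac14)$ and $\varepsilon_1>0$ such that
\begin{equation}\label{decay}
\Theta(\tau r)\leq\tau^{1/2}\max\{\Theta(r),r\}
\end{equation}
whenever $r$, $h/r$ and $\osc_{P_r}u$ are all at most $\varepsilon_1$.

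We fix $\tau$ below. Suppose (\ref{decay}) fails for a sequence of examples with $\varepsilon_1\to0$. Let $u_0$ be the mean of $u$ on $P_r$, and put
\[
\sigma=\max\{\Theta(r),r\},\qquad v=(u-u_0)/\sigma .
\]
Rescale lengths by $1/r$ and time by $1/r^2$, keeping the notation $h,m_i,L,D$. The new mesh size tends to zero and the metric tends to the Euclidean one. On $P_1$, the mean square of $v$ is at most one, $\sigma|v|\leq\varepsilon_1$, and
\begin{equation}\label{rescaled}
|m_i\dot v_i+a_i(Lv)_i|\leq C_0h^n(r+\sigma|\nabla v|_i^2),\qquad a_i=(n-1)e^{-2u_i}.
\end{equation}
With $a_0=(n-1)e^{-2u_0}$, we have $|a_i-a_0|\leq C\varepsilon_1$ and $|a_i-a_j|\leq C\sigma|v_i-v_j|$.

We first prove an energy bound. Let $\chi$ be a smooth cutoff which equals one on $P_{3/4}$ and vanishes outside $P_{7/8}$. In what follows, norms are taken over the unit ball. We can write $D(v,v)=\sum_{ij\in E}\mu_{ij}(v_i-v_j)^2$ with $|\mu_{ij}|\leq Ch^{n-2}$. The identity
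\[
(v_i-v_j)(\chi_i^2v_i-\chi_j^2v_j)=(\chi_iv_i-\chi_jv_j)^2-v_iv_j(\chi_i-\chi_j)^2
\]
and Lemma \ref{coercive} give
\[
D(v,\chi^2v)\geq c\,\big\|\chi|\nabla v|\big\|^2-C\|v\|^2 .
\]
The function $y=(a-a_0)v$ satisfies $|y_i|\leq C\varepsilon_1|v_i|$ and $|y_i-y_j|\leq C\varepsilon_1|v_i-v_j|$. Hence
\[
|D(v,\chi^2y)|\leq C\varepsilon_1\big(\big\|\chi|\nabla v|\big\|^2+\|v\|^2\big).
\]
Test (\ref{rescaled}) with $\chi^2v$ and integrate in time. The quadratic gradient term is absorbed because $\sigma|v|\leq\varepsilon_1$. We find that $\nabla v$ is bounded in $L^2(P_{3/4})$.

Next, let $\phi$ be smooth with support in the open ball of radius $3/4$. By (\ref{rescaled}), the energy bound and Lemma \ref{consistency}(2),
\begin{equation}\label{moment}
\frac d{dt}\sum_im_iv_i\phi_i=-a_0\int\langle\nabla v,\nabla\phi\rangle+o(1)\quad\text{in }L^1(dt).
\end{equation}
So the functions $\sum m_iv_i\phi_i$ of $t$ are bounded in $W^{1,1}$, and hence precompact in $L^2$. By Lemma \ref{consistency}(3), they differ from $\int v\phi$ by $o(1)$ in $L^2$. Thus the spatial mollifications of $v$ at any fixed scale are precompact in $L^2(P_{1/2})$. By the energy bound, they approximate $v$ uniformly along the sequence as the scale tends to zero. Therefore a subsequence of $v$ converges strongly in $L^2(P_{1/2})$.

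By (\ref{moment}), the limit solves a heat equation $\dot v=a_\infty\Delta v$. The constant $a_\infty$ lies in a compact subset of $(0,\infty)$ determined by $n$ and $\Lambda$. Interior estimates for this equation give $\limsup\Theta(\tau r)/\sigma\leq C_1\tau$, with $C_1$ independent of $\tau$. This is a contradiction if $\tau$ was chosen with $C_1\tau<\tau^{1/2}$. The claim follows.

We return to the original scale. Iterating (\ref{decay}) gives $\Theta(r)\leq Cr^{1/2}$ for $h/\varepsilon_1\leq r\leq r_1$, at every center. By (\ref{ineq}), $|\dot u_i|\leq C(1+h^{-1}|\nabla u|_i)$. Integrating in time shows that the value of $u$ at the center differs from its mean on $P_{h/\varepsilon_1}$ by at most $C(\Theta(h/\varepsilon_1)+h^2)\leq Ch^{1/2}$. Summing over dyadic radii, it differs from its mean on $P_r$ by at most $Cr^{1/2}$. Comparing the means for two centers inside a common cylinder gives (\ref{hold}).
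\end{proof}

\subsection{Results on the smooth Yamabe flow}

Write $R(u)=e^{-2u}\big(R_g-2(n-1)\Delta u-(n-1)(n-2)|\nabla u|^2\big)$ for the scalar curvature of $e^{2u}g$, and $r(t)$ for its average. The normalized Yamabe flow is $\partial_tu=\frac12(r(t)-R(u))$. With $p=\frac{n+2}{n-2}$ and $w=e^{(n-2)u/2}$, it reads
\begin{equation}\label{smooth}
\frac4{n+2}\,\partial_t(w^p)=\kappa\Delta w-R_gw+r(t)\,w^p .
\end{equation}
We use the following known results, together with standard parabolic regularity.
\begin{description}
\item[(S1)] The flow exists for all time, preserves the volume, and strictly decreases $Q$ unless the scalar curvature is constant. If $Y\leq0$, it converges smoothly to a Yamabe minimizer. These results are due to Hamilton and Ye; see \cite{Ye}.
\item[(S2)] If $(M,g)$ is not conformal to the round sphere, then $Y<Y(S^n)$, by the work of Aubin and Schoen. Consequently the Yamabe minimizers of given volume form a nonempty compact subset of $C^\infty(M)$; see \cite{LP}.
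\item[(S3)] Suppose in addition that $n\leq5$ or that $g$ is locally conformally flat. Then every solution of the flow converges smoothly to constant scalar curvature \cite{Ye,Br}. The conformal factors of constant scalar curvature and given volume form a compact subset of $C^\infty(M)$ \cite{Sc,LZ,Dr}.
\end{description}

Over infinite time, a discrete solution may leave the smooth one along an unstable direction. We therefore compare it with all bounded ancient solutions, as in the theory of attractors \cite{HLR}. Let $\cV_0$ be the volume of $e^{2f}g$, and let $Q_\infty=\lim Q(\bar u(t))$. Let $\mathcal A$ be the set of values at time $0$ of the bounded smooth solutions on $(-\infty,0]$ with volume $\cV_0$ and $Q\leq Q_\infty$.

\begin{lemma}\label{ancient}
Under the hypotheses of Theorem \ref{flowthm}(2), the set $\mathcal A\cup\bar u([0,\infty))$ is bounded in $C^1(M)$.
\end{lemma}

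\begin{proof}
The orbit $\bar u$ converges, so it is bounded. If $Q_\infty=Y$, then $\mathcal A$ consists of minimizers and (S2) applies. So we may assume (S3). We consider only solutions with volume $\cV_0$ and $Q\leq Q_\infty$, for which $|r(t)|\leq C$. Choose $\Lambda_0$ such that $\mathcal U=\{\max|u|<\Lambda_0\}$ contains all factors of constant scalar curvature and volume $\cV_0$.

Suppose $u(t_0)\in\mathcal U$. By the maximum principle, $|u|\leq\Lambda_0+1$ on $[t_0,t_0+\tau_0]$ for a fixed $\tau_0>0$. The Krylov-Safonov and Schauder estimates then place $u(t_0+\tau_0)$ in a fixed compact set $\mathcal C\subset C^\infty(M)$ of factors of volume $\cV_0$. By (S3), every solution starting in $\mathcal C$ enters the open set $\mathcal U$. By compactness and continuous dependence, it does so within a uniform time, and stays uniformly bounded until then. Repeating the argument gives a uniform bound $|u|\leq\Lambda_1$ for all $t\geq t_0$.

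A bounded ancient solution is precompact in $C^\infty(M)$. By the monotonicity of $Q$, it has a limit point of constant scalar curvature as $t\to-\infty$. So it lies in $\mathcal U$ at arbitrarily early times, and $|u|\leq\Lambda_1$ throughout. Parabolic estimates give the $C^1$ bound.
\end{proof}

\subsection{Combinatorial Yamabe flow on regular meshes}

\noindent\textbf{Proof of Theorem \ref{flowthm}:}
It suffices to prove the conclusions along a subsequence of any given sequence of meshes with $h\to0$. For (1), let $\mathcal K=\bar u([0,t_1])$. For (2), let $\mathcal K=\mathcal A\cup\bar u([0,\infty))$ and $t_1=\infty$. In both cases $\mathcal K$ is bounded in $C^1(M)$.

Fix a small $\varepsilon>0$. Let $[0,t_h)$, with $t_h\leq t_1$, be the largest interval on which $u(t)$ exists and has uniform distance less than $\varepsilon$ from $\mathcal K$ on $V$. On this interval,
\begin{equation}\label{boot}
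|u|\leq\Lambda,\qquad |u_i-u_j|\leq2\varepsilon+Cd_g(i,j),
\end{equation}
with $\Lambda$ and $C$ independent of $\varepsilon$. In particular $\omega(u)\leq3\varepsilon$, so $u$ stays in a compact subset of the domain of (\ref{flow}). If $t_h<t_1$, the solution therefore continues past $t_h$, and $u(t_h)$ has distance exactly $\varepsilon$ from $\mathcal K$.

\emph{Step 1: uniform estimates up to time $t_h$.}
Take $\phi=w$ in (\ref{E3}), and recall that $\sum K_i(u)=\cS(u)$. For small $\varepsilon$, Lemma \ref{coercive} gives
\[
c\|\nabla u\|^2-C\leq\cS(u)\leq C\|\nabla u\|^2+C .
\]
Since $\|\nabla f\|\leq C$, it follows from (\ref{dissipation}) that
\begin{equation}\label{energy}
\|\nabla u(t)\|\leq C,\qquad |R_{av}(t)|\leq C,\qquad\int_0^{t_h}\|\dot u\|^2dt\leq C .
\end{equation}
Insert (\ref{E1}) and (\ref{E2}) into (\ref{flow}), and use $|(Lu)_i|\leq Ch^{n-1}|\nabla u|_i$. This gives (\ref{ineq}), with $C_0$ independent of $\varepsilon$. Extend $u$ by $u(t)=f|_V$ for $t<0$. Then (\ref{ineq}) still holds, by Lemma \ref{consistency}(2).

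By (\ref{energy}), $\|u(t)-u(s)\|\leq C|t-s|^{1/2}$. Averaging over a ball of radius $\varepsilon$ and using (\ref{boot}), we get
\[
|u_i(t)-u_i(s)|\leq C\varepsilon+C\varepsilon^{-n/2}|t-s|^{1/2}.
\]
So $\osc u\leq C\varepsilon$ on all cylinders of some radius $r_1(\varepsilon)$. We fix $\varepsilon$ with $C\varepsilon\leq\varepsilon_1$. By Lemma \ref{holder}, the estimate (\ref{hold}) holds up to time $t_h$. In particular $\omega(u)\leq Ch^{1/2}$.

\emph{Step 2: limits are smooth Yamabe flows.}
Take any finite times $s_h\in[0,t_h]$. By (\ref{hold}), a subsequence of the translates $u(s_h+\cdot)$ converges, uniformly on bounded time intervals, to a bounded H\"older function. It is defined on the limit of the intervals $[-s_h,t_h-s_h]$ and has volume $\cV_0$ at all times. By (\ref{energy}), it is bounded in $H^1(M)$ and its time derivative is in $L^2$. The functions $R_{av}$ are monotone and bounded, so we may assume that their translates converge pointwise to some $r(t)$.

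Let $\phi\in C^\infty(M)$. Multiply (\ref{flow}) by $2m_i(u)\phi_i/w_i$ and sum over $i$. By (\ref{E1}), (\ref{E3}), (\ref{energy}) and $\omega(u)\to0$,
\[
\frac4{n+2}\frac d{dt}\sum_im_iw_i^p\phi_i=-\kappa D(w,\phi)-\sum_iK_iw_i\phi_i+R_{av}\sum_im_iw_i^p\phi_i+o(1)
\]
in $L^1_{loc}(dt)$. By Lemma \ref{consistency}, the limit is a weak solution of (\ref{smooth}). Test the limit equation with $w$. Since the volume is constant, we find that $r(t)=\cV_0^{-1}\int(\kappa|\nabla w|^2+R_gw^2)$ for almost all $t$.

As $w$ is positive and H\"older continuous, (\ref{smooth}) is uniformly parabolic with H\"older leading coefficient. The $L^q$ estimates make $\nabla w$, and hence $r(t)$, H\"older continuous. The Schauder estimates then make $w$ smooth. So the limit is a smooth normalized Yamabe flow. By monotonicity, $R_{av}$ converges to its average scalar curvature at every interior time.

If $s_h=0$, the limit has the smooth initial value $f$, so it equals $\bar u$. Hence, along any subsequence with $t_h$ bounded, $\max_{V\times[0,t_h]}|u-\bar u|\to0$. This rules out $t_h<t_1$ along such a subsequence, and proves (1).

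\emph{Step 3: long-time existence and convergence.}
In case (2), suppose $t_h$ is finite along a subsequence. Then $t_h\to\infty$ by Step 2. For each fixed $t>0$, we have $\cQ(u(t))\to Q(\bar u(t))$. Since $\cQ$ is nonincreasing along (\ref{flow}), every limit of translates with $s_h\to\infty$ is a bounded ancient solution with $Q\leq Q_\infty$. Taking $s_h=t_h$, we see that a subsequence of $u(t_h)$ converges uniformly to an element of $\mathcal A\subset\mathcal K$. This is a contradiction. So $t_h=\infty$ for small $h$.

On a fixed mesh,
\[
\frac{\partial\cQ}{\partial u_i}=-2(n-2)\,\cV^{-(n-2)/n}\,m_i(u)\,\dot u_i .
\]
Thus (\ref{flow}) is the negative gradient flow of the real analytic function $\cQ$ for a Riemannian metric on its domain. The orbit lies in a compact subset of the domain. By \L ojasiewicz's theorem \cite{Lo}, it converges to a critical point $u^*$. This proves (2).

Finally, choose $s_h\to\infty$ so large that $u(t)$ and $R_{av}(t)$ are within $h$ of their limits for all $t\geq s_h$. The limit of the translates is then stationary for $t\geq0$, and satisfies $Q\leq Q_\infty\leq Q(f)$. This proves (3). \qed

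\medskip
\noindent\textbf{Proof of Theorem \ref{existence}:}
By (S2), there is a Yamabe minimizer $f$ of unit volume. The smooth flow starting at $f$ is stationary, so Theorem \ref{flowthm}(2) applies in every dimension. It gives $u^*$ with constant scalar curvature and positive $m_i$. Since $\cV(u^*)=\cV(f|_V)\to1$, adding a constant $o(1)$ makes the volume one. By Theorem \ref{flowthm}(3), every sequence of these solutions with $h\to0$ has a uniformly convergent subsequence. Its limit has unit volume and $Q\leq Y$, so it is a minimizer, and $\lambda\to Y$. \qed

\begin{remark}\label{sphere}
On the round sphere the minimizers are not compact, and we do not know whether Theorem \ref{existence} holds. It does hold for meshes invariant under a fixed finite group $G\subset O(n+1)$ with no nonzero fixed vector. The flow starting at $f=0$ is then $G$-invariant, and $0$ is the only invariant minimizer of that volume. So the proof above applies with $\mathcal K=\{0\}$.
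\end{remark}

\end{document}
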